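\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{IntroThm}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mu}{\boldsymbol \mu}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lr}[1]{\langle{#1}\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Prosaic Abelian Varieties and Real Multiplication]
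{Prosaic Abelian Varieties Bad at One Prime Have Real Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A semistable abelian variety $A_{/\Q}$, good at $2$, is {\em prosaic} when $\Gal(\Q(A[2])/\Q)$ is a $2$-group. Suppose that $A$ is simple and prosaic, of dimension $g$, with one bad prime $p$. For $g \ge 2$ and $\End A = \Z$, Brumer and Kramer obtained constraints on $p$, on the $2$-torsion and on the class number of $\Q(\sqrt{-p})$.

We give a one-page proof of a stronger statement: $\End A = \Z$ forces $g = 1$. The reason is that the algebra spanned by Galois on the Tate module is generated by two elements satisfying quadratic equations. The same fact shows that $A$ always has real multiplication and that all the constraints hold with no hypothesis on $\End A$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The elliptic curves of prime conductor with a rational point of order $2$ were classified by Neumann \cite{Neu} and Setzer \cite{Set}. Brumer and Kramer \cite{BK2} study their analogues in higher dimension. They call $A_{/\Q}$ {\em prosaic} when it is semistable, its reduction at $2$ is good and $\Gal(\Q(A[2])/\Q)$ is a $2$-group. For an odd prime $p$ and $g \ge 1$, the hypothesis of interest is:
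\begin{equation}\label{AIntro}
\fbox{$A_{/\Q}$ is simple and prosaic, of dimension $g$, and is good away from $p$.}
\end{equation}

Let $h_2$ be the $2$-part of the class number of $K = \Q(\sqrt{-p})$. The main theorem of Brumer and Kramer \cite[Thm.~2]{BK2} says that conclusions (i)--(iv) of Theorem \ref{Main} below follow from \eqref{AIntro} when $g \ge 2$ and $\End A = \Z$. Their proof uses a ray class field of $K$, Schoof's computations of extension groups, a structure theory for group schemes over $\Z[\frac1p]$, a conductor bound from earlier work and two infinite chains of isogenies. They leave open whether such a variety exists, even for $g = 2$ and $p = 113$.

In \S\ref{Gens}, we show that it never does.

\begin{IntroThm} \label{None}
If $A$ satisfies {\rm \eqref{AIntro}} and $\End A = \Z$, then $g = 1$.
\end{IntroThm}

This implies every assertion of \cite[Thm.~2]{BK2}, so \S\ref{Gens} by itself is a complete proof of that theorem. It uses none of the tools just listed. Let $\Lambda$ be the algebra spanned by Galois in $\End T_2(A)$. We apply Fontaine's ramification bound to $\Lambda/2\Lambda$, rather than to $A[2]$. By Nakayama's Lemma, $\Lambda$ is then generated by a complex conjugation and a generator of inertia at $p$. Both satisfy quadratic equations, so $\Lambda$ is spanned by four elements over its center. But if $\End A = \Z$, then $\Lambda \otimes \Q$ is the algebra of all $2g \times 2g$ matrices over $\Q_2$, by Faltings.

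The remaining sections show that the conclusions of Brumer and Kramer also hold for the varieties that do exist, such as $J_0(41)$. For $p \equiv 1 \bmod 8$, let $\Phi$ be the non-split extension of $\Mu_2$ by $\Z/2\Z$ over $\Z[\frac1p]$. As in \cite{BK2}, a {\em $(d,\Phi)$-bloc} is a group scheme in the category $\cA$ of \S\ref{Gens} that is killed by $2$, is an iterated extension of $d \ge 1$ copies of $\Phi$ and is generated by one point as a Galois module. In \S\ref{Blocs}, we describe blocs by $2 \times 2$ matrices over $\F_2[z]/(z^d)$. This gives a short proof of the other theorem in the introduction of \cite{BK2}.

\begin{IntroThm}[Brumer--Kramer] \label{BlocIntro}
For $p \equiv 1 \bmod 8$, the inequality $2d+2 \le h_2$ is necessary and sufficient for a $(d,\Phi)$-bloc to exist.
\end{IntroThm}

In \S\ref{AbVar}, we find the same matrices acting on a Tate module and deduce the following.

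\begin{IntroThm} \label{Main}
Let $A$ satisfy {\rm \eqref{AIntro}}. Then $\End A \otimes \Q$ is a totally real field of degree $g$ and $p \equiv 1 \bmod 8$. Moreover:
\begin{enumerate}[{\rm i)}]
\item The reduction of $A$ at $p$ is totally toroidal, so its conductor is $p^g$.
\item The $\Q$-isogeny class of $A$ contains a variety $B$ for which $B[2]$ is a $(g,\Phi)$-bloc.
\item $2g+2 \le h_2$. If $g \ge 2$, then $p = a^2+16b^2$ with $a+4b \equiv \pm 1 \bmod 8$.
\item If $2g+4 \le h_2$, as is the case when $g = 2$, then $p = a^2+64b^2$ with $a \equiv \pm 1 \bmod 8$.
\end{enumerate}
\end{IntroThm}

The work closest to ours is an earlier paper of Brumer and Kramer \cite{BK1}. Our Lemma \ref{Exp2} is a case of their Lemma 3.6. Their Lemma 4.6 and Proposition 4.8 use it to show that submodules of $T_2(A)$ stable under inertia and complex conjugation are Galois submodules, on the way to proving (i). Proposition \ref{TwoGens} is a version of that principle for the algebra itself, and we know of no earlier use of it to produce endomorphisms. Regarding a Galois algebra as a finite flat module over itself is an idea found in Wake and Wang-Erickson \cite{WWE}. The computation with two quadratic generators is classical.

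The group schemes of \S\ref{Blocs} are an elementary substitute for the deformation ring of Calegari and Emerton \cite{CE}, who related the rank of the $2$-Eisenstein Hecke algebra to $h_2$. Items (i)--(iv) for varieties assumed to have real multiplication are announced in \cite{BK2} for a sequel, which we have not seen. No result of \cite{BK1,BK2,CE} is used in our proofs.

Endomorphisms of $A$ are taken over $\Q$. Theorem \ref{None} holds a fortiori for geometric endomorphisms. We write $G_\Q = \Gal(\ov{\Q}/\Q)$ and use the same letter for a group scheme and its Galois module of points.

\section{Two generators for the Galois algebra} \label{Gens}

Fix an inertia group at $p$ in $G_\Q$ and an element $\sigma$ generating its maximal pro-$2$ quotient, which is isomorphic to $\Z_2$. Then $\sigma(i) = i$ and $\sigma(\sqrt{p}) = -\sqrt{p}$. Put $\nu = \sigma - 1$. Throughout this section, $s$ is any element of $G_\Q$ with $s(i) = -i$.

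Let $\cA$ be the category of finite flat commutative group schemes $V$ of $2$-power order over $\Z[\frac1p]$ such that $\Gal(\Q(V)/\Q)$ is a $2$-group and $\nu^2 V = 0$. We use four standard results.
\begin{enumerate}[\hspace{2 pt} $\cdot$]
\item (Raynaud \cite[\S2.1]{Ray}.) Each Galois submodule of $V$ comes from a unique closed flat subgroup scheme, and the quotient is finite and flat. Thus $\cA$ is closed under Galois subquotients, as well as products.
\item (Fontaine \cite[Thm.~A]{Fon}.) If $2V = 0$, then the ramification groups at $2$ with upper number $u > 1$, in Serre's numbering, act trivially on $V$.
\item (Grothendieck \cite{Gro}.) If $A$ is semistable at $p$, then $\nu^2 = 0$ on $T_2(A)$. The rank of $\nu$ is the toroidal dimension and the conductor exponent at $p$.
\item (Faltings \cite{Fal}.) The Galois module $T_2(A) \otimes \Q$ is semisimple, with commutant $\End A \otimes \Q_2$.
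\end{enumerate}
If $A$ satisfies \eqref{AIntro}, then every $A[2^n]$ is in $\cA$, since $\Q(A[2^n])$ is a $2$-extension of $\Q(A[2])$.

\begin{lem} \label{Exp2}
Let $V$ be in $\cA$, with $2V = 0$. Then the quadratic subfields of $\Q(V)$ lie in $\Q(i,\sqrt{p})$, and $\Gal(\Q(V)/\Q)$ is generated by $s$ and $\sigma$.
\end{lem}

\begin{proof}
A quadratic subfield has the form $\Q(\sqrt{d})$ with $d$ dividing $2p$. For even $d$, its conductor exponent at $2$ is $3$, so its ramification group with upper number $2$ is non-trivial. Fontaine's bound excludes this.

A proper subgroup of a $2$-group lies in a subgroup of index $2$. So if $s$ and $\sigma$ did not generate, both would fix one of $i$, $\sqrt{p}$, $\sqrt{-p}$. But $s$ moves the first and $\sigma$ moves the other two.
\end{proof}

\begin{prop} \label{TwoGens}
Let $V$ be an object of $\cA$, or let $V = T_2(A)$ with $A$ as in {\rm \eqref{AIntro}}. Then the image $\Lambda$ of $\Z_2[G_\Q]$ in $\End_{\Z_2} V$ is generated as a $\Z_2$-algebra by $s$ and $\sigma$.
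\end{prop}

\begin{proof}
Let $\Lambda_0$ be the subalgebra generated by $s$ and $\sigma$. Suppose first that $V$ is in $\cA$, with points $v_1, \dots, v_r$. Let $G_\Q$ act on $\Lambda$ by left multiplication. The map $\alpha \mapsto (\alpha v_1, \dots, \alpha v_r)$ embeds $\Lambda$ as a Galois submodule of $V^r$. Hence $\Lambda/2\Lambda$ is the Galois module of an object of $\cA$ killed by $2$. By Lemma \ref{Exp2}, each $\gamma$ in $G_\Q$ acts on $\Lambda/2\Lambda$ as some word in $s$ and $\sigma$ does. Applying both to the element $1$ shows that $\gamma$ is in $\Lambda_0 + 2\Lambda$. Thus $\Lambda = \Lambda_0 + 2\Lambda$, and $\Lambda = \Lambda_0$ by Nakayama's Lemma.

If $V = T_2(A)$, the case of $A[2^n]$ gives $\Lambda \subseteq \Lambda_0 + 2^n \End_{\Z_2} V$ for all $n$. The $\Z_2$-submodule $\Lambda_0$ of $\End_{\Z_2} V$ is closed, so again $\Lambda = \Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{None}}]
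Take $V = T_2(A)$ and let $s$ be a complex conjugation. Put $z = s\nu + \nu s$. The relations $s^2 = 1$ and $\nu^2 = 0$ give
\begin{equation} \label{central}
sz = \nu + s \nu s = zs \qquad \text{and} \qquad \nu z = \nu s \nu = z \nu.
\end{equation}
By Proposition \ref{TwoGens}, $s$ and $\nu$ generate $\Lambda$, so $z$ is central. Since $\nu s = z - s\nu$, the four elements $1, s, \nu, s\nu$ span $\Lambda$ over $\Z_2[z]$.

If $\End A = \Z$, then Faltings' theorem and the double commutant theorem show that $\Lambda \otimes \Q$ is the full matrix algebra ${\rm M}_{2g}(\Q_2)$. The central element $z$ is therefore a scalar. Hence $4g^2 \le 4$ and $g = 1$.
\end{proof}

\section{Group schemes of type $J$ and $(d,\Phi)$-blocs} \label{Blocs}

Let $\cD \supset \cI$ be the decomposition and inertia groups in $G_\Q$ of a fixed place over $2$, and let $\chi$ be the $2$-adic cyclotomic character. For the rest of the paper, $s$ is an element of $\cI$ with $\chi(s) = -1$.

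Since Galois acts through a $2$-group, each $V$ in $\cA$ is filtered by group schemes of order $2$. These are $\Z/2\Z$ or $\Mu_2$ by \cite{TO}, so the connected component of $V$ over $\Z_2$ has \'etale dual. Write $V^m$ for its group of points. The functor $V \mapsto V^m$ is exact and
\begin{equation} \label{ordinary}
\text{$\cD$ preserves $V^m$, while $\cI$ acts by $\chi$ on $V^m$ and trivially on $V/V^m$.}
\end{equation}
In particular, $(s+1)(s-1) = 0$ on $V$. Thus \eqref{central} holds for the present choice of $s$, and $z = s\nu+\nu s$ commutes with $G_\Q$ by Proposition \ref{TwoGens}. Also, $z$ is nilpotent on $V$, since it lies in the augmentation ideal of a $2$-group. We often use another consequence of Proposition \ref{TwoGens}: a $\Z_2$-submodule stable under $s$ and $\sigma$ is a Galois submodule.

\begin{Not}
Let $P = \Z_2[z]$ be the polynomial ring. For an ideal $J$ of $P$, let $X(J)$ be the free $P/J$-module with basis $x,y$, on which $s$ and $\sigma$ act linearly by
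\begin{equation} \label{action}
sx = -x, \qquad sy = y + zx, \qquad \sigma x = x+y, \qquad \sigma y = y.
\end{equation}
Then $s\nu + \nu s$ is multiplication by $z$, so the two uses of this letter agree.
\end{Not}

\begin{Def}
An object $V$ of $\cA$ has {\em type $J$} if there is a group isomorphism $V \simeq X(J)$ that commutes with $s$ and $\sigma$ and carries $V^m$ onto $Px$.
\end{Def}

\begin{lem} \label{Meet}
If there are objects of types $J_1$ and $J_2$, then there is one of type $J$ for every ideal $J \supseteq J_1 \cap J_2$.
\end{lem}

\begin{proof}
The module $X(J_1 \cap J_2)$ embeds diagonally in $X(J_1) \times X(J_2)$ and maps onto $X(J)$. Both maps commute with $s$ and $\sigma$, so they exhibit $X(J)$ as a Galois subquotient of the product. Exactness of $V \mapsto V^m$ gives $X(J)^m = Px$.
\end{proof}

For the rest of this section, $p \equiv 1 \bmod 8$. Then there is exactly one non-split extension $\Phi$ of $\Mu_2$ by $\Z/2\Z$ over $\Z[\frac1p]$, by \cite[Cor.~4.2]{Sch2}.

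\begin{lem} \label{BlocType}
An object $V$ of $\cA$ is a $(d,\Phi)$-bloc if and only if it has type $(2,z^d)$.
\end{lem}

\begin{proof}
Let $V$ have type $(2,z^d)$. Then $x$ generates $V$, because $y = \nu x$ and $z = s\nu+\nu s$. For $0 \le j < d$, the subquotient $z^jV/z^{j+1}V$ has type $(2,z)$. In an object of that type, $\lr{y}$ is an \'etale subgroup with quotient $\Mu_2$, and $\sigma$ acts non-trivially. Such an object is therefore $\Phi$, and $V$ is a $(d,\Phi)$-bloc.

Conversely, a $(d,\Phi)$-bloc $V$ has a quotient $\Mu_2$, with $\dim V = 2d$ and $\dim V^m = d$. Choose $x$ in $V^m$ with non-zero image in that quotient. A cyclic module over the local ring $\F_2[\Gal(\Q(V)/\Q)]$ has only one maximal submodule, so $x$ generates $V$. With $y = \nu x$, the relations \eqref{action} hold, whence $V = Px + Py$. Since $zV^m = (s-1)\nu V^m \subseteq V^m$, we have $Px \subseteq V^m$. But $Py = \nu Px$, so $\dim Py \le \dim Px \le d$. It follows that $V = Px \oplus Py$, with both summands of dimension $d$, and that $V^m = Px$. As $z$ is nilpotent, both summands are isomorphic to $\F_2[z]/(z^d)$.
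\end{proof}

We recall some arithmetic of $K = \Q(\sqrt{-p})$. By genus theory, its maximal unramified abelian $2$-extension $H$ is cyclic of degree $h_2$ and contains $K(i)$. The prime $\lambda$ over $2$ has order $2$ in the class group, since $\lambda^2 = (2)$ and $2$ is not of the form $u^2+pv^2$. Writing $p = a^2+16b^2$, we have by \cite{RR,BC}:
\begin{equation} \label{h2}
4 \mid h_2, \qquad \text{and} \qquad 8 \mid h_2 \iff a+4b \equiv \pm 1 \bmod 8.
\end{equation}
In view of Lemma \ref{BlocType}, the next result is Theorem \ref{BlocIntro}.

\begin{theo} \label{BlocThm}
There is an object of type $(2,z^d)$ if and only if $2d+2 \le h_2$.
\end{theo}

\begin{proof}
On $X = X((2,z^d))$, the element $t = s\sigma$ has matrix
$\left(\begin{smallmatrix} 1+z & z \\ 1 & 1 \end{smallmatrix}\right)$,
of trace $z$ and determinant $1$. Let $m$ be a power of $2$. By induction and the Cayley--Hamilton theorem, $t^m$ has trace $z^m$ and lower left entry $z^{m-1}$, and $t^{2m} = 1 + z^m t^m$. Hence
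\begin{align}
t^m \text{ preserves } Px &\iff m \ge d+1, \label{ta} \\
t^{2m}x = x &\iff m \ge d \iff t^{2m} = 1 \text{ on } X. \label{tb}
\end{align}

Suppose that $V$ has type $(2,z^d)$ and let $F = \Q(V)$. By \eqref{h2}, we may assume that $d \ge 2$. Then $s$ and $\sigma$ act as distinct involutions. By Lemma \ref{Exp2}, $\Gal(F/\Q)$ is a non-cyclic dihedral $2$-group, and so $F$ contains $\Q(i,\sqrt{p})$. Both $s$ and $\sigma$ move $\sqrt{-p}$, so $\Gal(F/K) = \lr{t}$. The inertia group $\lr{\sigma}$ at $p$ meets $\lr{t}$ trivially. So does the inertia group at $2$, by \eqref{tb}, since it fixes $x$ and $t$ does not. Thus $F/K$ is unramified.

The decomposition group of $\lambda$ in $F/K$ is $\lr{t^m}$, where $m$ is its index. It preserves $V^m = Px$, so $m \ge d+1$ by \eqref{ta}. By Artin reciprocity, the class group of $K$ modulo the class of $\lambda$ has a quotient of order $m$. Hence $h_2 \ge 2m \ge 2d+2$.

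Conversely, suppose that $2d+2 \le h_2$. The group $\Gal(H/\Q)$ is dihedral, and $t$ generates $\Gal(H/K)$ because it moves $i$. Thus
$$
\Gal(H/\Q) = \lr{s, \sigma \mid s^2 = \sigma^2 = t^{h_2} = 1}.
$$
The image of $\cI$ is $\lr{s}$ and that of $\cD$ is $\lr{s, t^{h_2/2}}$, since $\lambda$ has order $2$. Take $m = h_2/2$ in \eqref{ta} and \eqref{tb}, to see that $X$ is a $\Gal(H/\Q)$-module in which $\cD$ preserves $Px$.

It remains to prolong $X$ to a group scheme with $X^m = Px$. The completion of $H$ over $2$ is $k(i)$, where $k$ is the unramified quadratic extension of $\Q_2$, and $\Gal(k(i)/k) = \lr{s}$. As a module for this group,
$$
X = \lr{x} \oplus \bigoplus_{j=1}^{d-1} \lr{z^j x, z^{j-1}y} \oplus \lr{z^{d-1}y}.
$$
This is the generic fiber of $Y = \Mu_2 \times G_{-1}^{\,d-1} \times \Z/2\Z$ over $\cO_k$, where $G_{-1}$ is the extension of $\Z/2\Z$ by $\Mu_2$ of exponent $2$ with Kummer class $-1$. The connected part of $Y$ is $Px$. The Weil restriction of $Y$ to $\Z_2$ is finite and flat, since over $\cO_k$ it is the product of $Y$ and its conjugate. Its points are $X \times X$, with connected part $Px \times \phi(Px) = Px \times Px$, where $\phi$ is a Frobenius in $\cD$. The closure of the diagonal is therefore a model of $X$ over $\Z_2$ with connected part $Px$. Finally, group schemes over $\Z_2$ and $\Z[\frac{1}{2p}]$ that are identified over $\Q_2$ patch to one over $\Z[\frac1p]$, by \cite[Prop.~2.3]{Sch1}.
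\end{proof}

\begin{prop} \label{Mod16}
If there is an object of type $(4,z)$, then $p \equiv 1 \bmod 16$.
\end{prop}

\begin{proof}
In such an object $V$, the subgroup $\lr{y}$ is a Galois submodule. The characters on $\lr{y}$ and $V/\lr{y}$ are unramified at odd primes, and they agree on $\cI$ with $1$ and $\chi$ by \eqref{ordinary}. So they equal $1$ and $\chi$ modulo $4$. Hence $\gamma x = x + \beta(\gamma) y$ for $\gamma$ in $G_{\Q(i)}$, where $\beta$ is a homomorphism to $\Z/4\Z$. We have $\beta(\sigma) = 1$ and $\beta(s\gamma s^{-1}) = -\beta(\gamma)$. Also, $\beta$ vanishes on the decomposition group at $1+i$, because $\cD$ preserves $\lr{x}$.

Thus $\beta$ is ramified only over $p$, where it is tame. Since $\Z[i]$ is principal, Artin reciprocity turns $\beta$ into a surjection
$$
\psi\!: \, (\Z[i]/p)^\times \to \Z/4\Z, \quad \text{with} \quad \psi(\ov{\alpha}) = -\psi(\alpha) \quad \text{and} \quad \psi(1+i) = 0.
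$$
Conjugation interchanges the factors of $\Z[i]/p \simeq \F_p \times \F_p$, so $\psi(u,v) = \eta(u/v)$ for a surjection $\eta\!: \F_p^\times \to \Z/4\Z$. The element $1+i$ corresponds to $(1+j,1-j)$ with $j^2 = -1$, and $(1+j)/(1-j) = j$. Hence $\eta(j) = 0$. So the element $j$ of order $4$ is a fourth power in $\F_p^\times$, and $16$ divides $p-1$.
\end{proof}

\section{Application to abelian varieties} \label{AbVar}

Throughout this section, $A$ satisfies \eqref{AIntro} and $p$ is only assumed to be odd. Let $W = T_2(A) \otimes \Q$. By \eqref{ordinary}, $s$ is an involution on $W$, with eigenspaces $W^+$ and $W^-$. Recall that every Galois stable lattice in $W$ is the Tate module of a variety $\Q$-isogenous to $A$, which again satisfies \eqref{AIntro}.

\begin{lem} \label{Split}
The operator $z$ is invertible on $W$. Furthermore, $\nu$ has rank $g$ and $W = W^- \oplus \nu W^-$, with both summands of dimension $g$.
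\end{lem}

\begin{proof}
Suppose that $\ker z \ne 0$. Since $\nu$ is nilpotent and commutes with $z$, the space $\ker z \cap \ker \nu$ is non-zero. It is stable under $s$, because $\nu s = z - s\nu$. An eigenvector of $s$ in this space spans a Galois stable line. The character on that line is unramified at odd primes and equals $1$ or $\chi$ on $\cI$ by \eqref{ordinary}, so it is $1$ or $\chi$. This contradicts Weil's theorem that the Frobenius eigenvalues at a good prime $\ell$ have absolute value $\sqrt{\ell}$.

For $w$ in $W^\pm$, we have $zw = (s \pm 1)\nu w$, so $\nu$ is injective on both eigenspaces. But $\nu^2 = 0$, so the rank of $\nu$ is at most $g$. Hence both eigenspaces have dimension $g$, and $\nu W^- = \nu W = \ker \nu$ is a complement to $W^-$.
\end{proof}

\begin{prop} \label{RM}
The algebra $E = \End A \otimes \Q$ is a totally real field of degree $g$, and $W^-$ is a cyclic $\Q_2[z]$-module.
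\end{prop}

\begin{proof}
For $w$ in $W^-$, we have $s(\nu w) = \nu w + zw$. By Lemma \ref{Split}, restriction to $W^-$ therefore identifies the commutant of $s$ and $\nu$ on $W$ with the commutant of $z$ on $W^-$. The former is $E \otimes \Q_2$, by Faltings' theorem and Proposition \ref{TwoGens}. The latter has dimension at least $g$, with equality only if $W^-$ is cyclic, in which case it consists of the polynomials in $z$.

Since $A$ is simple, $E$ is a division algebra. It acts on the tangent space of $A$, of dimension $g$ over $\Q$, so $\dim E \le g$. Hence $W^-$ is cyclic, $E \otimes \Q_2$ is generated by $z$ and $E$ is a field of degree $g$.

Under the Weil pairing of a polarization, the adjoint of $\gamma \in G_\Q$ is $\chi(\gamma)\gamma^{-1}$. The adjoints of $s$ and $\nu$ are thus $-s$ and $-\nu$, so $z$ is self-adjoint. Hence the Rosati involution is trivial on $E$, and $E$ is totally real by positivity.
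\end{proof}

Choose a generator $x$ of $W^-$ over $\Q_2[z]$ and put $y = \nu x$. Let $f$ be the characteristic polynomial of $z$ on $W^-$. Since $z$ preserves the saturated sublattice $T_2(A) \cap W^-$ and is nilpotent on $A[2]$, we have
\begin{equation} \label{f}
f \in P \qquad \text{and} \qquad f \equiv z^g \bmod 2.
\end{equation}

\begin{prop} \label{Lattice}
The lattice $L = Px \oplus Py$ is the Tate module of a variety $B$ that is $\Q$-isogenous to $A$, and $B[2^n]$ has type $(2^n,f)$ for all $n \ge 1$.
\end{prop}

\begin{proof}
The relations \eqref{action} hold, so $L \simeq X((f))$ by Lemma \ref{Split}. In particular, $L$ is stable under $s$ and $\sigma$, hence under $G_\Q$. By \eqref{ordinary}, $s$ acts as $-1$ on the Tate module of the connected part of $B[2^\infty]$ over $\Z_2$, and as $+1$ on the quotient, which is torsion-free. That Tate module is therefore $L \cap W^- = Px$. Now reduce modulo $2^n$.
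\end{proof}

\begin{lem} \label{Mod8}
We have $p \equiv 1 \bmod 8$.
\end{lem}

\begin{proof}
Let $\gm = (2,z)$. On $L/\gm L$, which has type $\gm$, the action of $s$ is trivial and that of $\sigma$ is not. By Lemma \ref{Exp2}, the field of points is one of $\Q(\sqrt{\pm p})$. All of $G_\Q$ fixes $y$, and $\cD$ fixes $x$ by \eqref{ordinary}. So $2$ splits in this field and $p \equiv \pm 1 \bmod 8$.

The lattice $L' = Pzx \oplus Py$ also is stable under $s$ and $\sigma$. On $L'/\gm L'$, with basis $zx, y$, the action of $\sigma$ is trivial and that of $s$ is not. By Lemma \ref{Exp2}, the field of points is $\Q(i)$. All of $G_\Q$ fixes $zx$ in this quotient. The decomposition group at $p$ preserves the module $Py$ of inertia invariants in $L'$, so it also fixes $y$. Hence $p$ splits in $\Q(i)$ and $p \equiv 1 \bmod 4$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{Main}}]
The opening assertions are Proposition \ref{RM} and Lemma \ref{Mod8}. Item (i) holds because $\nu$ has rank $g$. By \eqref{f} and Proposition \ref{Lattice}, $B[2]$ has type $(2,z^g)$. Then Lemma \ref{BlocType} gives (ii) and Theorem \ref{BlocThm} gives $2g+2 \le h_2$. If $g \ge 2$, it follows that $8 \mid h_2$, so \eqref{h2} completes (iii). For $g = 2$, this also shows that $2g+4 \le h_2$.

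Now assume that $2g+4 \le h_2$. Theorem \ref{BlocThm} provides an object of type $J_1 = (2,z^{g+1})$, while $B[4]$ has type $J_2 = (4,f)$. If $4u+fv$ is in $J_1$, with $u$ and $v$ in $P$, then $v(0)$ is even by \eqref{f}. Since $f(0)$ also is even, we find that $J_1 \cap J_2 \subseteq (4,z)$. Lemma \ref{Meet} and Proposition \ref{Mod16} give $p \equiv 1 \bmod 16$.

Write $p = a^2+16b^2$. Then $a^2 \equiv 1 \bmod 16$, so $a \equiv \pm 1 \bmod 8$. As $8 \mid h_2$, we also have $a+4b \equiv \pm 1 \bmod 8$. Hence $b$ is even and (iv) holds.
\end{proof}

\begin{Rem}
A simple abelian variety over $\Q$ with real multiplication is isogenous to a new factor of some $J_0(N)$ by \cite{Rib,KW}, and its conductor is then $N^g$ by \cite{Car}. Thus every $A$ satisfying \eqref{AIntro} is isogenous to a factor of $J_0(p)$. In particular, the search among newforms reported in \cite[\S5]{BK2} accounts for all such varieties in its range.
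\end{Rem}

\end{document}
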